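\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\td}{td}
\title{Positroid varieties are not Hilbert positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
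We show that the Hilbert polynomial of a positroid variety can have
negative coefficients, in contrast with the positivity theorems for
Grassmannian Richardson varieties and for positroid polytopes.
More precisely, a power series with constant term one is a limit of
rescaled Hilbert polynomials of positroid varieties if and only if its
linear coefficient is nonnegative. Any finitely many coefficients beyond
the linear one can therefore be given arbitrary signs.
The examples are birational images of Grassmann bundles. Divided
differences turn their coefficients into integrals over a cube, and an
interior maximum of the integrand decides the sign.
We also prove that the linear coefficient always equals the linear Ehrhart
coefficient of the positroid polytope.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $\Gr(k,N)$ be the Grassmannian of $k$-planes in $\C^N$, and let
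$\cO(1)$ be its Pl\"ucker line bundle. The \emph{Hilbert polynomial} of
a closed subvariety $Y\subseteq\Gr(k,N)$ is
\[
 H(Y,t)\coloneqq\chi\bigl(Y,\cO(t)\bigr).
\]
We call $Y$ \emph{Hilbert positive} if $H(Y,t)$ has no negative
coefficient. The coefficient of $t^j$ is written $[t^j]H(Y,t)$.

Two recent theorems give large families of Hilbert-positive varieties.
The first concerns Richardson varieties in $\Gr(k,N)$. By Hodge's theory
of standard monomials \cite{Hodge}, their Hilbert polynomials count plane
partitions of a skew shape with entries at most $t$.
Ferroni, Morales, and Panova proved that these polynomials have
nonnegative coefficients \cite{FMPSkew}, and Jochemko and Menon extended
the result to marked order polytopes of skew shapes \cite{JM}.

The second concerns the orbits of the torus $T=(\C^*)^N$.
The closure of the orbit of $V\in\Gr(k,N)$ is a normal toric variety
whose Hilbert polynomial is the Ehrhart polynomial of the base polytope
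of the matroid of $V$ \cite{White}. For general matroids, this Ehrhart
polynomial can have negative coefficients \cite{Ferroni}.
Ferroni, Jochemko, and Schr\"oter conjectured that this never happens for
positroids \cite{FJS}. Their conjecture was proved for lattice path
matroids in \cite{FMP} and in full by Li and Shao \cite{LS}.

Both families are tied to the positroid stratification
\cite{Postnikov,KLS}. For $A\subseteq[N]=\{1,\ldots,N\}$, let $\pr_A$ be
the projection of $\C^N$ onto the coordinate subspace $\C^A$, and put
$\rk_V(A)\coloneqq\dim\pr_A(V)$. Two points $V,V'\in\Gr(k,N)$ lie in the
same \emph{positroid stratum} if $\rk_V(I)=\rk_{V'}(I)$ for every cyclic
interval $I\subseteq[N]$. A \emph{positroid variety} is the closure of a
stratum. Its Hilbert polynomial gives the dimensions of Lam's cyclic
Demazure modules \cite{Lam}. Chang, Enugandla, and Hlavinka showed that
it is also the Ehrhart polynomial of a \emph{fence complex}, a ball
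made of faces of a Gelfand--Tsetlin polytope
\cite[Theorems~A and~B]{CEH}.

Richardson varieties are positroid varieties, and by \cite{LS} every
positroid variety with a dense $T$-orbit is Hilbert positive.
It is therefore natural to ask whether all positroid varieties are
Hilbert positive. We do not know of a statement of this question in
print, or of an earlier example with a negative coefficient.
We answer it in the negative and determine all limits of the rescaled
Hilbert polynomials.

Divide $[73n]$ into consecutive intervals $E_1,\ldots,E_n$ of length
$73$. For $n\ge3$, put
\[
 \Pi_n^\star\coloneqq\bigl\{V\in\Gr(36n+2,73n):
 \dim(V\cap\C^{E_i})\ge36,\ \dim\pr_{E_i}(V)\le37
 \text{ for all }i\bigr\}.
\]

\begin{theorem}\label{thm:main}
Positroid varieties need not be Hilbert positive. More precisely:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The set $\Pi_n^\star$ is a positroid variety, and
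$[t^2]H(\Pi_n^\star,t)<-(49/48)^n$ for all sufficiently large even $n$.
\item A series $1+c_1t+c_2t^2+\cdots\in\R[[t]]$ is a coefficientwise
limit of polynomials $H(\Pi,t/s)$, with $\Pi$ a positroid variety and
$s>0$, if and only if $c_1\ge0$.
\end{enumerate}
\end{theorem}

In particular, for every $m\ge2$, each of the $2^{m-1}$ patterns of
strict signs occurs among the coefficients of $t^2,\ldots,t^m$.
The same therefore holds for the dimension polynomials of cyclic Demazure
modules and the Ehrhart polynomials of fence complexes.
For arbitrary integral polytopes, prescribed signs were obtained in
\cite{HHTY,LTX}; as in those papers, we combine examples by taking
products. Our argument is asymptotic, and we do not determine the
smallest counterexample.

The restriction $c_1\ge0$ comes from an exact formula, which holds beyond
positroid varieties.

\begin{theorem}\label{thm:linear}
Let $Y\subseteq\Gr(k,N)$ be a closed, irreducible, $T$-stable subvariety
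with rational singularities. Let $\rk$ be the rank function of the
matroid $M$ of a general point of $Y$. Then
\begin{equation}\label{eq:linear}
 [t]H(Y,t)=\frac12\sum_{\varnothing\ne A\subsetneq[N]}
 \frac{(|A|-1)!\,(N-|A|-1)!}{(N-1)!}
 \bigl(\rk(A)+\rk([N]\setminus A)-k\bigr).
\end{equation}
This number is positive unless $Y$ is a point, and it equals the linear
Ehrhart coefficient of the base polytope of $M$.
\end{theorem}

For generalized permutohedra, positivity of the linear Ehrhart coefficient
is due to Castillo and Liu \cite{CL} and to Jochemko and Ravichandran
\cite{JR}. The new point in Theorem~\ref{thm:linear} is that $Y$ has the
same linear coefficient as its general orbit closure.
By Theorem~\ref{thm:main} and \cite{LS}, the two quadratic coefficients
need not even have the same sign. Our results leave the following
question open.

\begin{question}
Which positroid varieties are Hilbert positive, and what is the least
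$k$ for which some positroid variety in a Grassmannian $\Gr(k,N)$ is not?
\end{question}

Section~\ref{sec:blocks} constructs positroid varieties from Grassmann
bundles of $r$-planes over products of two-step flag varieties.
Section~\ref{sec:differences} writes their Hilbert polynomials in terms
of polynomials on the cube $[0,1]^r$. Here we use a technique of Li and
Shao \cite[Sections~3.2 and~4]{LS}: generating functions are written in
the variable $x=(1-z)^{-1}$, and coefficients in $t$ become divided
differences with nodes integrated over $[0,1]$. In our setting there are
$r$ such variables. Coefficients of degree less than $r$ depend only on
the boundary of the cube, while the coefficient of $t^r$ contains an
integral over its interior. Section~\ref{sec:growth} makes this integral
exponentially large, with either sign.
Section~\ref{sec:linear} proves Theorem~\ref{thm:linear} by extending a
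formula of Fink and Speyer \cite{FS} from orbit closures to $Y$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main-proof}.

\section{Block varieties and their Hilbert polynomials}\label{sec:blocks}

Positroid varieties are irreducible and $T$-stable, and they are normal
with rational singularities; see \cite[Section~5]{KLS} and
\cite{BC,KLSProj}. If a projective variety $Y$ has rational singularities
and $\pi:Z\to Y$ is a birational morphism from a smooth projective
variety, the projection formula gives
\begin{equation}\label{eq:rational}
 \chi(Y,\mathcal E)=\chi(Z,\pi^*\mathcal E)
\end{equation}
for every vector bundle $\mathcal E$ on $Y$.

\begin{lemma}\label{lem:products}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A closed irreducible union of positroid strata is a positroid
variety.
\item If $\Pi\subseteq\Gr(k,N)$ and $\Pi'\subseteq\Gr(k',N')$ are
positroid varieties, then so is
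\[
 \Pi\times\Pi'=\{V\oplus V':V\in\Pi,\ V'\in\Pi'\}
 \subseteq\Gr(k+k',N+N'),
\]
and $H(\Pi\times\Pi',t)=H(\Pi,t)H(\Pi',t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set as in (i) is a finite union of closures of strata. By
irreducibility, it equals one of them.

For (ii), put $E=[N]$ and $E'=[N+N']\setminus E$. A subspace $W$ has the
form $V\oplus V'$ with $\dim V=k$ and $\dim V'=k'$ exactly when
$\rk_W(E)=k$ and $\rk_W(E')=k'$. If $I$ is a cyclic interval of $E$,
then $I$ or $I\cup E'$ is a cyclic interval of $[N+N']$, and
\[
 \rk_V(I)=\rk_W(I)=\rk_W(I\cup E')-k'.
\]
The stratum of $W$ thus determines the stratum of $V$, and likewise that
of $V'$. Hence (i) applies. The line bundle $\cO(1)$ restricts to
$\cO(1)\boxtimes\cO(1)$, so the K\"unneth formula gives the last assertion.
\end{proof}

\begin{definition}\label{def:block}
Let $1\le r<\ell$, and let $(a_1,b_1),\ldots,(a_\ell,b_\ell)$ be pairs of
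nonnegative integers, called \emph{blocks}. Put
$N=\sum_i(a_i+b_i+1)$ and $k=r+\sum_ia_i$. Divide $[N]$ into consecutive
intervals $E_i$ of lengths $a_i+b_i+1$. The \emph{block variety} of
\emph{order} $r$ with these blocks is
\[
 \Pi\coloneqq\bigl\{V\in\Gr(k,N):
 \dim(V\cap\C^{E_i})\ge a_i,\ \dim\pr_{E_i}(V)\le a_i+1
 \text{ for all }i\bigr\}.
\]
The \emph{weight} of a block $(a,b)$ is the polynomial
\begin{equation}\label{eq:weight}
 w_{a,b}(t,\mu)\coloneqq
 \prod_{i=1}^a\frac{t-\mu+i}{i}\;
 \prod_{j=1}^b\frac{\mu+j}{j}\;
 \prod_{i=1}^a\prod_{j=1}^b\frac{t+i+j}{i+j}.
\end{equation}
\end{definition}

For $\mu\in\Z_{\ge0}^\ell$, let $K_{(t^r),\mu}$ be the number of
semistandard tableaux with $r$ rows of length $t$ and content $\mu$.
It vanishes if some $\mu_i>t$, because a letter occurs at most once in
each column.

\begin{proposition}\label{prop:block}
A block variety $\Pi$ of order $r$ is a positroid variety. For every
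integer $t\ge0$,
\begin{equation}\label{eq:kostka}
 H(\Pi,t)=\sum_{\mu\in\Z_{\ge0}^\ell}K_{(t^r),\mu}
          \prod_{i=1}^\ell w_{a_i,b_i}(t,\mu_i).
\end{equation}
In particular, $H(\Pi,0)=1$.
\end{proposition}

\begin{proof}
Let $X_i$ be the variety of flags $U_i\subset U_i'\subseteq\C^{E_i}$ with
$\dim U_i=a_i$ and $\dim U_i'=a_i+1$, and let $L_i=U_i'/U_i$.
Let $Z$ consist of a flag in each $X_i$ together with a subspace
$V\in\Gr(k,N)$ such that
\[
 \bigoplus_iU_i\subseteq V\subseteq\bigoplus_iU_i'.
\]
Then $Z$ is the Grassmann bundle over $\prod_iX_i$ of $r$-planes
$W=V/\bigoplus_iU_i$ in $\bigoplus_iL_i$. It is smooth, projective, and
irreducible.

The displayed inclusions say that $U_i\subseteq V\cap\C^{E_i}$ and
$\pr_{E_i}(V)\subseteq U_i'$ for all $i$. Since
$V\cap\C^{E_i}\subseteq\pr_{E_i}(V)$, such flags exist exactly when
$V\in\Pi$. Thus $\Pi$ is the image of $Z$, so it is closed and
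irreducible. Both $E_i$ and its complement are cyclic intervals, and
\[
 \dim(V\cap\C^{E_i})=k-\rk_V([N]\setminus E_i).
\]
By Lemma~\ref{lem:products}(i), $\Pi$ is a positroid variety.

Since $1\le r<\ell$, a general $W$ contains no $L_i$ and projects onto
every $L_i$. For such a point we have $U_i=V\cap\C^{E_i}$ and
$U_i'=\pr_{E_i}(V)$. Hence $Z\to\Pi$ is birational, and
\eqref{eq:rational} gives
\[
 H(\Pi,t)=\chi\Bigl(Z,\,(\det W^\vee)^{t}\otimes
                 \bigotimes_i(\det U_i^\vee)^{t}\Bigr).
\]
By Bott's theorem \cite[Chapter~4]{Weyman}, the bundle $(\det W^\vee)^t$
has no higher direct images on $\prod_iX_i$, and its direct image is the
Schur functor
\[
 \mathbb S_{(t^r)}\Bigl(\bigoplus_iL_i^\vee\Bigr)
 =\bigoplus_\mu\Bigl(\bigotimes_i(L_i^\vee)^{\mu_i}
               \Bigr)^{\oplus K_{(t^r),\mu}}.
\]
Only exponents $0\le\mu_i\le t$ occur. The line bundle
$(\det U_i^\vee)^t\otimes(L_i^\vee)^{\mu_i}$ on $X_i$ then corresponds to
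the dominant weight $(t^{a_i},\mu_i,0^{b_i})$. Its Euler characteristic is
the dimension of the irreducible representation with this highest weight.
By Weyl's dimension formula, this is $w_{a_i,b_i}(t,\mu_i)$.
\end{proof}

\begin{example}\label{ex:running}
The variety $\Pi_n^\star$ is the block variety of order $2$ with $n$
blocks $(36,36)$. It is therefore a positroid variety.
\end{example}

\section{Generating functions and divided differences}
\label{sec:differences}

For a smooth function $g:\R\to\R$, let $g[y_0,\ldots,y_d]$ denote its
divided difference at the nodes $y_0,\ldots,y_d$, which may repeat.
We use the following standard facts \cite{deBoor}.
The divided difference is symmetric in the nodes. By the
Hermite--Genocchi formula,
\begin{equation}\label{eq:genocchi}
 g[y_0,\ldots,y_d]=\frac1{d!}\int
 g^{(d)}(s_0y_0+\cdots+s_dy_d)\,\mathrm ds,
\end{equation}
where $\mathrm ds$ is the uniform probability measure on the simplex
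$\{s_i\ge0,\ \sum_is_i=1\}$. If $g$ is a polynomial and the nodes lie in
$[0,1]$, then
\begin{equation}\label{eq:contour}
 g[y_0,\ldots,y_d]=\frac1{2\pi\mathrm i}\oint_{|x|=2}
 \frac{g(x)\,\mathrm dx}{(x-y_0)\cdots(x-y_d)}.
\end{equation}

\subsection{The polynomial of a block}

Put $x=(1-z)^{-1}$, so that
$x^j=\sum_{\mu\ge0}\binom{\mu+j-1}{j-1}z^\mu$ for $j\ge1$.
These binomial coefficients form a basis of the polynomials in $\mu$.
Hence
\[
 \varphi_{a,b}(t,x)\coloneqq\sum_{\mu\ge0}w_{a,b}(t,\mu)z^\mu
\]
belongs to $x\,\R[t,x]$ and has degree at most $a+b+1$ in $x$.

\begin{lemma}\label{lem:beta}
For every block $(a,b)$,
\[
 \varphi_{a,b}(0,x)=\frac{(a+b+1)!}{a!\,b!}
                    \int_0^xy^b(1-y)^a\,\mathrm dy.
\]
\end{lemma}

\begin{proof}
Write $\varphi(x)=\varphi_{a,b}(0,x)=\sum_{j\ge1}\alpha_jx^j$, so that
$w_{a,b}(0,\mu)=\sum_j\alpha_j\binom{\mu+j-1}{j-1}$.
By \eqref{eq:weight}, this polynomial vanishes at $\mu=-1,\ldots,-b$.
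Substituting these values in turn gives $\alpha_1=\cdots=\alpha_b=0$.
It equals $1$ at $\mu=0$ and vanishes at $\mu=1,\ldots,a$, so
$\varphi-1$ vanishes to order at least $a+1$ at $z=0$, that is, at $x=1$.
Thus $\varphi'$ is divisible by $x^b(1-x)^a$ and has degree at most
$a+b$. The values $\varphi(0)=0$ and $\varphi(1)=1$ determine the
constant factor.
\end{proof}

Let $h_\mu$ be the complete homogeneous symmetric polynomial of degree
$\mu$, and put $x_p=(1-z_p)^{-1}$. For $r\ge0$, define
\[
 F_{a,b}^{(r)}(t;x_1,\ldots,x_r)\coloneqq
 \sum_{\mu\ge0}w_{a,b}(t,\mu)\,h_\mu(z_1,\ldots,z_r).
\]
Write $f_{a,b}^{(r)}$ for its value at $t=0$. In particular,
$f_{a,b}^{(0)}=1$.

\begin{lemma}\label{lem:block-polynomial}
For $r\ge1$, the series $F_{a,b}^{(r)}$ is a polynomial in
$t,x_1,\ldots,x_r$, symmetric in the $x_p$. It is given by
\begin{equation}\label{eq:block-polynomial}
 F_{a,b}^{(r)}=x_1\cdots x_r\,\psi[x_1,\ldots,x_r],\qquad
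 \psi(x)\coloneqq\frac{(x-1)^{r-1}\varphi_{a,b}(t,x)}{x}.
\end{equation}
Setting $x_r=0$ gives $0$, and setting $x_r=1$ gives $F_{a,b}^{(r-1)}$.
\end{lemma}

\begin{proof}
Since $z_p=1-1/x_p$, we have
\begin{equation}\label{eq:change}
 \frac{z_p}{z_p-z_q}=\frac{(x_p-1)x_q}{x_p-x_q}.
\end{equation}
The identity $h_\mu=\sum_pz_p^\mu\prod_{q\ne p}z_p/(z_p-z_q)$ therefore
gives
\[
 F_{a,b}^{(r)}=\sum_{p=1}^r\varphi_{a,b}(t,x_p)
 \prod_{q\ne p}\frac{(x_p-1)x_q}{x_p-x_q}
 =x_1\cdots x_r\sum_{p=1}^r\frac{\psi(x_p)}{\prod_{q\ne p}(x_p-x_q)}.
\]
The last sum is the divided difference of the polynomial $\psi$.
This proves \eqref{eq:block-polynomial} and the vanishing at $x_r=0$.
Finally, $x_r=1$ means $z_r=0$.
\end{proof}

\begin{example}\label{ex:centre}
For a block $(a,a)$, write $\varphi(x)=\varphi_{a,a}(0,x)$.
Lemma~\ref{lem:beta} gives $\varphi(1/2)=1/2$ and
\begin{equation}\label{eq:kappa}
 \varphi'(x)=\kappa_a\bigl(4x(1-x)\bigr)^a,\qquad
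 \kappa_a\coloneqq(2a+1)\binom{2a}{a}4^{-a}.
\end{equation}
The sequence $2\sqrt a\binom{2a}a4^{-a}$ equals $1$ at $a=1$, and the
ratio of its consecutive terms is $(2a+1)/(2\sqrt{a(a+1)})>1$.
Hence $\kappa_{36}>73/12$. By \eqref{eq:block-polynomial},
\[
 f_{a,a}^{(2)}(x,x)=\varphi(x)-x(1-x)\varphi'(x),
\]
and so
\[
 f_{36,36}^{(2)}\Bigl(\frac12,\frac12\Bigr)
 =\frac12-\frac{\kappa_{36}}4<-\frac{49}{48}.
\]
On each side of the square $[0,1]^2$, the polynomial $f_{36,36}^{(2)}$
restricts to $0$ or to $\varphi$. Its boundary values thus lie in $[0,1]$.
\end{example}

\subsection{Coefficient extraction}

Fix $r\ge1$. For $j\ge0$ and a smooth function $g$, define
\[
 \mathsf D_j(g)\coloneqq\frac1{j!}\int_{[0,1]^j}
 g[\underbrace{0,\ldots,0}_{r},\underbrace{1,\ldots,1}_{r},
   \lambda_1,\ldots,\lambda_j]\,
 \mathrm d\lambda_1\cdots\mathrm d\lambda_j,
\]
with no integration when $j=0$. These functionals have three properties.
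\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item\label{D:order} By \eqref{eq:genocchi}, $\mathsf D_j(g)$ is the
integral of $g^{(2r+j-1)}$ against a fixed finite measure on $[0,1]$.
\item\label{D:zero} The number $\mathsf D_0(g)$ is a fixed linear
combination of $g^{(i)}(0)$ and $g^{(i)}(1)$ for $0\le i<r$.
\item\label{D:one} If $g$ vanishes near $0$ and $1$, the divided
difference in $\mathsf D_1(g)$ equals $g(\lambda)/(\lambda(\lambda-1))^r$.
Hence
\[
 \mathsf D_1(g)=(-1)^r\int_0^1
 \frac{g(\lambda)}{(\lambda(1-\lambda))^r}\,\mathrm d\lambda.
\]
\end{enumerate}
For $\mathbf j=(j_1,\ldots,j_r)\in\Z_{\ge0}^r$, let
$\mathsf D_{\mathbf j}$ act on smooth functions on $\R^r$ by applying
$\mathsf D_{j_p}$ in the variable $x_p$. By \ref{D:order} and Fubini's
theorem, the order of application does not matter.
Put $|\mathbf j|=\sum_pj_p$ and $\Delta=\prod_{p<q}(x_p-x_q)$.

\begin{proposition}\label{prop:extraction}
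The block variety of Definition~\ref{def:block} satisfies
\begin{equation}\label{eq:extraction}
 H(\Pi,t)=\frac{(-1)^{\binom r2}}{r!}
 \sum_{\mathbf j\in\Z_{\ge0}^r}t^{|\mathbf j|}\,
 \mathsf D_{\mathbf j}\Bigl(\Delta^2
       \prod_{i=1}^\ell F_{a_i,b_i}^{(r)}(t;x)\Bigr)
\end{equation}
in $\R[t]$. Only finitely many summands are nonzero.
\end{proposition}

\begin{proof}
Finiteness follows from \ref{D:order}. It thus suffices to prove
\eqref{eq:extraction} for integers $t\ge r$.
The Kostka number $K_{(t^r),\mu}$ is the coefficient of the Schur
polynomial $s_{(t^r)}=(z_1\cdots z_r)^t$ in the Schur expansion of
$\prod_ih_{\mu_i}$. Orthogonality of Schur polynomials gives
\[
 K_{(t^r),\mu}=\frac1{r!}\,[z_1^t\cdots z_r^t]
 \prod_{p\ne q}\Bigl(1-\frac{z_q}{z_p}\Bigr)
 \prod_{i=1}^\ell h_{\mu_i}(z_1,\ldots,z_r).
\]
Insert this in \eqref{eq:kostka} and rewrite the first product using
\eqref{eq:change}. We obtain
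\begin{equation}\label{eq:laurent}
 H(\Pi,t)=\frac{(-1)^{\binom r2}}{r!}\,[z_1^t\cdots z_r^t]\,
 \frac{\Delta^2\prod_iF_{a_i,b_i}^{(r)}(t;x)}
      {\prod_p\bigl(x_p(x_p-1)\bigr)^{r-1}},
\end{equation}
where the Laurent expansion is taken on $0<|z_p|<1$.

Let $g$ be a polynomial in one variable. Since $z=(x-1)/x$ and
$\mathrm dz/z=\mathrm dx/(x(x-1))$,
\[
 [z^t]\frac{g(x)}{(x(x-1))^{r-1}}
 =\operatorname*{Res}_{x=1}\;
 \frac{g(x)}{(x(x-1))^r}\Bigl(\frac x{x-1}\Bigr)^t\,\mathrm dx.
\]
As $t\ge r$, there is no pole at $x=0$. We may therefore compute the
residue on the circle $|x|=2$. On this circle,
\[
 \Bigl(\frac x{x-1}\Bigr)^t
 =\exp\Bigl(t\int_0^1\frac{\mathrm d\lambda}{x-\lambda}\Bigr)
 =\sum_{j\ge0}\frac{t^j}{j!}\int_{[0,1]^j}
   \frac{\mathrm d\lambda_1\cdots\mathrm d\lambda_j}
        {(x-\lambda_1)\cdots(x-\lambda_j)},
\]
with uniform convergence. By \eqref{eq:contour}, the residue is
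$\sum_jt^j\mathsf D_j(g)$. Apply this in each variable to each monomial
of the numerator in \eqref{eq:laurent}.
\end{proof}

\section{Interior maxima and exponential growth}\label{sec:growth}

Fix $r\ge2$ and a block $(a,a)$. Write $f=f_{a,a}^{(r)}$, and define
\[
 \rho_j\coloneqq\max_{[0,1]^j}\bigl|f_{a,a}^{(j)}\bigr|
 \quad(0\le j\le r),\qquad
 \mathcal M\coloneqq\{x\in[0,1]^r:|f(x)|=\rho_r\}.
\]
Lemmas~\ref{lem:beta} and~\ref{lem:block-polynomial} give
$1=\rho_0=\rho_1\le\cdots\le\rho_r$. They also show that $|f|\le\rho_j$
on every $j$-dimensional face of $[0,1]^r$.

\subsection{Repeating one block}

Fix a further finite list of blocks, possibly empty. Let $G(t;x)$ be the
product of their polynomials $F^{(r)}$, and put $g(x)=G(0;x)$.
For $n>r$, let $Y_n$ be the block variety of order $r$ formed from $n$
copies of $(a,a)$ followed by this list.

\begin{proposition}\label{prop:growth}
For every fixed $j\ge0$,
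\begin{equation}\label{eq:upper}
 \limsup_{n\to\infty}\bigl|[t^j]H(Y_n,t)\bigr|^{1/n}
 \le\rho_{\min(j,r)}.
\end{equation}
Suppose that $\mathcal M\subseteq(0,1)^r$ and that $\sigma g>0$ on
$\mathcal M$, where $\sigma\in\{1,-1\}$. Then, as $n\to\infty$ through
even integers, $[t^r]H(Y_n,t)$ eventually has sign
$(-1)^{\binom{r+1}2}\sigma$, and
\[
 \bigl|[t^r]H(Y_n,t)\bigr|^{1/n}\longrightarrow\rho_r.
\]
\end{proposition}

\begin{proof}
Put $P_{n,i}\coloneqq[t^i]\bigl(\Delta^2(F_{a,a}^{(r)})^nG\bigr)$, a
polynomial in $x$. By Proposition~\ref{prop:extraction},
\begin{equation}\label{eq:coefficient}
 [t^j]H(Y_n,t)=\frac{(-1)^{\binom r2}}{r!}
 \sum_{i+|\mathbf j|=j}\mathsf D_{\mathbf j}(P_{n,i}).
\end{equation}
The number of summands does not depend on $n$. Below, $C$ denotes
constants independent of $n$ and $x$.

Fix $i$ and a multi-index $\alpha$. By the product rule, for large $n$
the derivative $\partial^\alpha P_{n,i}$ is a sum over
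$0\le l\le i+|\alpha|$ of terms $n(n-1)\cdots(n-l+1)f^{n-l}$, each
multiplied by a polynomial independent of $n$. Hence
\begin{equation}\label{eq:derivatives}
 |\partial^\alpha P_{n,i}(x)|\le Cn^C\max(1,|f(x)|)^n
 \qquad(x\in[0,1]^r).
\end{equation}
Suppose that $\mathbf j$ has $d$ nonzero entries. Use \ref{D:zero} in the
variables with $j_p=0$ and \ref{D:order} in the others. This bounds
$|\mathsf D_{\mathbf j}(P_{n,i})|$ by finitely many derivatives of
$P_{n,i}$ on $d$-dimensional faces of the cube. By
\eqref{eq:derivatives},
\begin{equation}\label{eq:faces}
 |\mathsf D_{\mathbf j}(P_{n,i})|\le Cn^C\rho_d^{\,n}.
\end{equation}
Every summand of \eqref{eq:coefficient} has $d\le\min(j,r)$, which proves
\eqref{eq:upper}.

Now assume the hypotheses on $\mathcal M$. Choose a smooth function
$\vartheta:\R^r\to[0,1]$ that has compact support in
$\{x\in(0,1)^r:\sigma g(x)>0\}$ and equals $1$ on an open neighborhood
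$U$ of $\mathcal M$. Let $\rho'$ be the maximum of $|f|$ on
$[0,1]^r\setminus U$. This set contains the boundary of the cube and
misses $\mathcal M$, so $\rho_{r-1}\le\rho'<\rho_r$.

Take $j=r$ in \eqref{eq:coefficient}. The only summand with $d=r$ has
$i=0$ and $\mathbf j=\mathbf1=(1,\ldots,1)$. By \eqref{eq:faces}, all
other summands are $O(n^C(\rho')^n)$. Split
$P_{n,0}=\Delta^2f^ng$ as $\vartheta P_{n,0}+(1-\vartheta)P_{n,0}$.
The second part vanishes on $U$, so \ref{D:order} and
\eqref{eq:derivatives} show that its image under $\mathsf D_{\mathbf1}$
is also $O(n^C(\rho')^n)$. To the first part we apply \ref{D:one} in all
$r$ variables. Since $\binom r2+r^2\equiv\binom{r+1}2\pmod2$, this gives
\begin{equation}\label{eq:main-term}
 [t^r]H(Y_n,t)=\frac{(-1)^{\binom{r+1}2}\sigma}{r!}
 \int_{(0,1)^r}f(x)^n\,\mathrm d\nu(x)+O\bigl(n^C(\rho')^n\bigr),
\end{equation}
where
\[
 \mathrm d\nu\coloneqq
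 \frac{\vartheta\,\sigma g\,\Delta^2}
      {\prod_p\bigl(x_p(1-x_p)\bigr)^r}\,\mathrm dx.
\]
The measure $\nu$ is finite and nonnegative, and its density is positive
almost everywhere on $U$. The essential supremum of $|f|$ for $\nu$ is
therefore $\rho_r$. For even $n$, the integral in \eqref{eq:main-term}
equals $\|f\|_{L^n(\nu)}^n$. It is positive and its $n$th root tends to
$\rho_r>\rho'$, so it dominates the error term.
\end{proof}

\subsection{Long blocks}

In degrees above two we need to locate $\mathcal M$ and to compare
$\rho_r$ with the smaller $\rho_j$.

\begin{lemma}\label{lem:long}
Fix $r\ge2$ and $0<\varepsilon<1/4$. For all sufficiently large $a$,
\[
 \rho_j<\rho_r^{\,j/r}\quad(1\le j<r),\qquad
 \mathcal M\subseteq
 \bigl(\tfrac12-2\varepsilon,\tfrac12+2\varepsilon\bigr)^r.
\]
\end{lemma}

\begin{proof}
Implied constants in this proof are independent of $a$ and $x$.
Write $\varphi(x)=\varphi_{a,a}(0,x)$ and
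$\psi_j(x)=(x-1)^{j-1}\varphi(x)/x$. By Stirling's formula, the constant
in \eqref{eq:kappa} satisfies $\kappa_a\sim2\sqrt{a/\pi}$.

Let $x\in[0,1]$, and put $u=|x-1/2|$. For complex $\zeta$ with
$|\zeta-x|\le a^{-1/2}$,
\[
 |4\zeta(1-\zeta)|\le1-4u^2+\frac{8u}{\sqrt a}+\frac4a
 \le1-2u^2+\frac{12}a.
\]
Hence $|\varphi'(\zeta)|\le\kappa_ae^{12-2au^2}$. Cauchy's estimate gives
$\varphi^{(i)}(x)=O(a^{i/2}e^{-2au^2})$ for each fixed $i\ge1$.
We deduce that, for fixed $i\ge0$ and $j\ge1$,
\begin{equation}\label{eq:psi}
 \psi_j^{(i)}(x)=O\bigl(1+a^{i/2}e^{-2au^2}\bigr)
 \qquad(0\le x\le1).
\end{equation}
On $[1/4,1]$ this follows from the product rule and $0\le\varphi\le1$.
On $[0,1/4]$ we use $\varphi(x)/x=\int_0^1\varphi'(sx)\,\mathrm ds$,
which shows that every fixed derivative of $\varphi(x)/x$ is $O(1)$.
By \eqref{eq:genocchi}, \eqref{eq:block-polynomial}, and \eqref{eq:psi},
\begin{equation}\label{eq:rho-upper}
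 \rho_j=O\bigl(a^{(j-1)/2}\bigr)\qquad(1\le j\le r).
\end{equation}

For a lower bound, fix $\xi\in\R$. By \eqref{eq:kappa}, as $a\to\infty$,
\[
 \varphi\Bigl(\frac12+\frac\xi{\sqrt a}\Bigr)
 =\frac12+\frac{\kappa_a}{\sqrt a}
  \int_0^\xi\Bigl(1-\frac{4s^2}a\Bigr)^a\mathrm ds
 \longrightarrow
 \Phi(\xi)\coloneqq\frac12+\frac2{\sqrt\pi}\int_0^\xi e^{-4s^2}\mathrm ds.
\]
The function $\Phi$ is not a polynomial. Hence there are distinct real
numbers $\xi_1,\ldots,\xi_r$ with $\Phi[\xi_1,\ldots,\xi_r]\ne0$.
At the points $x_p=1/2+\xi_p/\sqrt a$, formula
\eqref{eq:block-polynomial} gives
\[
 a^{-(r-1)/2}f(x_1,\ldots,x_r)\longrightarrow
 \bigl(-\tfrac14\bigr)^{r-1}\Phi[\xi_1,\ldots,\xi_r].
\]
Thus, for some $c>0$ and all large $a$,
\begin{equation}\label{eq:rho-lower}
 \rho_r\ge c\,a^{(r-1)/2}.
\end{equation}
For $j<r$ we have $j-1<j(r-1)/r$. The first assertion now follows from
\eqref{eq:rho-upper} and \eqref{eq:rho-lower}.

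Finally, let $x\in[0,1]^r$ have a coordinate at distance at least
$2\varepsilon$ from $1/2$. If all coordinates are within $\varepsilon$ of
one another, their convex hull has distance at least $\varepsilon$ from
$1/2$. In that case \eqref{eq:genocchi} and \eqref{eq:psi} give
$f(x)=O(1)$. Otherwise we may assume by symmetry that
$|x_r-x_1|>\varepsilon$, and then
\[
 |f(x)|\le
 \left|\frac{\psi_r[x_2,\ldots,x_r]-\psi_r[x_1,\ldots,x_{r-1}]}
            {x_r-x_1}\right|
 =O\bigl(a^{(r-2)/2}\bigr).
\]
For large $a$, both bounds are smaller than \eqref{eq:rho-lower}, so
$x\notin\mathcal M$.
\end{proof}

\begin{proposition}\label{prop:one-degree}
Let $r\ge2$ and $\eta\in\{1,-1\}$. There are a number $\beta>1$ and
positroid varieties $Y_n$, indexed by the large even integers, such that
$H(Y_n,0)=1$, the coefficient $[t^r]H(Y_n,t)$ has sign $\eta$, and
\[
 \lim_{n\to\infty}\bigl|[t^r]H(Y_n,t)\bigr|^{1/n}=\beta^r,\qquad
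 \limsup_{n\to\infty}\bigl|[t^j]H(Y_n,t)\bigr|^{1/n}<\beta^j
\]
for every $j\ge1$ other than $r$.
\end{proposition}

\begin{proof}
Since $\varphi_{0,b}(0,x)=x^{b+1}$, formula \eqref{eq:block-polynomial}
gives
\[
\begin{aligned}
 f_{0,0}^{(r)}&=x_1\cdots x_r,\\
 f_{0,1}^{(r)}&=x_1\cdots x_r\,(x_1+\cdots+x_r-r+1),\\
 f_{0,2}^{(2)}&=x_1x_2\,(x_1^2+x_1x_2+x_2^2-x_1-x_2).
\end{aligned}
\]
At the center of the cube, the first polynomial is positive, the second
is negative for $r\ge3$, and the third is negative.
Put $\sigma=(-1)^{\binom{r+1}2}\eta$. We can thus choose
$b\in\{0,1,2\}$ and $0<\varepsilon<1/4$ so that $\sigma f_{0,b}^{(r)}>0$
on $(1/2-2\varepsilon,1/2+2\varepsilon)^r$.

Fix $a$ as in Lemma~\ref{lem:long}, and put $\beta=\rho_r^{1/r}$.
Then $\beta>\rho_1=1$. Apply Proposition~\ref{prop:growth} with the
single further block $(0,b)$. It gives the sign and growth of the
coefficient of $t^r$. The remaining bounds follow from \eqref{eq:upper},
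because $\rho_j<\beta^j$ for $1\le j<r$ and $\rho_r<\beta^j$ for $j>r$.
\end{proof}

\section{Localization and the linear coefficient}\label{sec:linear}

Let $Y$, $M$, and $\rk$ be as in Theorem~\ref{thm:linear}. The bases of
$M$ are the sets $B$ for which the Pl\"ucker coordinate $p_B$ does not
vanish identically on $Y$. Fix a $T$-equivariant projective resolution
$\pi:Z\to Y$ \cite[Chapter~3]{Kollar}. Let $\mathcal S$ and $\mathcal Q$
be the tautological subbundle and quotient bundle on $\Gr(k,N)$.

When $Y$ is a torus orbit closure, the next lemma is the formula of Fink
and Speyer for the rank generating function \cite[Section~5]{FS}.
We follow their method of reading off the coefficients at the vertices of
a Newton polytope, and apply it on the resolution $Z$.

\begin{lemma}\label{lem:rank}
For all $i,j\ge0$,
\[
 \chi\bigl(Y,{\textstyle\bigwedge^i}\mathcal S^\vee\otimes
             {\textstyle\bigwedge^j}\mathcal Q^\vee\bigr)
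 =\#\{A\subseteq[N]:|A|=i+j,\ \rk(A)=i\}.
\]
\end{lemma}

\begin{proof}
We may assume $i+j\le N$. Let $u_1,\ldots,u_N$ be the characters of the
coordinate functions on $\C^N$, and write $u^A=\prod_{e\in A}u_e$.
For $\omega\in\Z^N$, write $\omega(A)=\sum_{e\in A}\omega_e$.
Choose $\omega$ outside finitely many hyperplanes, so that its entries
are distinct and the one-parameter subgroup $u_e=q^{\omega_e}$ has fixed
locus $Z^T$.

Each component $C$ of $Z^T$ maps to a coordinate subspace $\C^B$, where
$B$ is a basis of $M$. For an equivariant vector bundle $\mathcal E$ on
$\Gr(k,N)$, let $\mathcal E_B(q)$ be the character of its fiber at $\C^B$.
The holomorphic Lefschetz formula \cite[Theorem~4.6]{AS} and the
equivariant form of \eqref{eq:rational} express the equivariant Euler
characteristic as
\begin{equation}\label{eq:lefschetz}
 \chi_q(Y,\mathcal E)=\sum_B\mathcal E_B(q)R_B(q),\qquad
 R_B(q)\coloneqq\sum_{\pi(C)=\{\C^B\}}
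 \int_C\frac{\td(C)}{\prod_l(1-q^{-m_l}e^{-\xi_l})}.
\end{equation}
Here the $\xi_l$ are the Chern roots of the normal bundle of $C$, and the
$m_l$ are the corresponding nonzero weights.

Let $B_\omega$ be the unique basis that maximizes $\omega(B)$. We claim
that
\begin{equation}\label{eq:limit}
 \lim_{q\to\infty}R_B(q)=
 \begin{cases}1,&B=B_\omega,\\0,&B\ne B_\omega.\end{cases}
\end{equation}
The term of $C$ in \eqref{eq:lefschetz} has a finite limit, and this
limit is zero unless all $m_l$ are positive. By the Bia{\l}ynicki-Birula
decomposition \cite{BB}, exactly one component has only positive normal
weights. Thus all the limits exist and at most one is nonzero.
Now take $\mathcal E=\cO(t)$ with $t$ large. Its higher cohomology on $Y$
vanishes, and its sections are spanned by Pl\"ucker monomials.
The highest weight space is therefore the line spanned by
$p_{B_\omega}^t$. Divide \eqref{eq:lefschetz} by $q^{t\omega(B_\omega)}$
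and let $q\to\infty$. This gives $R_{B_\omega}(q)\to1$ and proves
\eqref{eq:limit}.

Next take
$\mathcal E=\bigwedge^i\mathcal S^\vee\otimes\bigwedge^j\mathcal Q^\vee$.
Its $T$-equivariant Euler characteristic is a Laurent polynomial $P(u)$.
The character of its fiber at $\C^B$ is the sum of the $u^A$ with
$|A|=i+j$ and $|A\cap B|=i$. By \eqref{eq:lefschetz} and
\eqref{eq:limit}, the degree of $P(q^\omega)$ in $q$ is at most
$\max_{|A|=i+j}\omega(A)$. This holds for all $\omega$ outside finitely
many hyperplanes, and we may also require that $\omega$ separate the
exponents of $P$. These exponents consequently lie in the convex hull of
the indicator vectors of the $(i+j)$-subsets. That polytope has no other
lattice points, so $P$ is a linear combination of the $u^A$ with
$|A|=i+j$.

Given such a set $A$, choose $\omega$ with its $i+j$ largest entries in
$A$. The coefficient of $u^A$ is the limit of $q^{-\omega(A)}P(q^\omega)$.
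By \eqref{eq:limit}, it is $1$ if $|A\cap B_\omega|=i$ and $0$ otherwise.
The greedy algorithm gives $|A\cap B_\omega|=\rk(A)$.
Setting every $u_e=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\theta_1,\ldots,\theta_k$ and $\theta_{k+1},\ldots,\theta_N$ be the
Chern roots of $\pi^*\mathcal S^\vee$ and $\pi^*\mathcal Q^\vee$.
By the Hirzebruch--Riemann--Roch theorem and Lemma~\ref{lem:rank},
\begin{multline}\label{eq:tutte}
 \int_Z\td(Z)\prod_{p\le k}(1-y+ye^{\theta_p})
             \prod_{p>k}(1-x+xe^{\theta_p})\\
 =\sum_{A\subseteq[N]}y^{\rk(A)}(1-y)^{k-\rk(A)}
   x^{|A|-\rk(A)}(1-x)^{N-k-|A|+\rk(A)}.
\end{multline}
The tautological exact sequence gives
$\prod_{p=1}^N(1-x+xe^{\theta_p})=1$ in cohomology. Differentiating
\eqref{eq:tutte} in $y$ at $y=x\in(0,1)$ therefore yields
\begin{equation}\label{eq:derivative}
 \int_Z\td(Z)\sum_{p\le k}\frac{e^{\theta_p}-1}{1-x+xe^{\theta_p}}
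 =\sum_{A\subseteq[N]}x^{|A|}(1-x)^{N-|A|}\,\frac{\rk(A)-kx}{x(1-x)}.
\end{equation}
The $p$th fraction on the left integrates to $\theta_p$ over $0<x<1$.
Hence the left side integrates to
$\int_Z\td(Z)\,c_1(\pi^*\cO(1))=[t]H(Y,t)$.

Fix a basis $B$. Since $\sum_Ax^{|A|}(1-x)^{N-|A|}|A\cap B|=kx$, we may
replace $kx$ by $|A\cap B|$ on the right of \eqref{eq:derivative}.
The terms $A=\varnothing$ and $A=[N]$ then vanish, and integration gives
\begin{equation}\label{eq:linear-basis}
 [t]H(Y,t)=\sum_{\varnothing\ne A\subsetneq[N]}
 \frac{(|A|-1)!\,(N-|A|-1)!}{(N-1)!}\bigl(\rk(A)-|A\cap B|\bigr).
\end{equation}
Averaging the terms of $A$ and its complement gives \eqref{eq:linear}.
Every term of \eqref{eq:linear-basis} is nonnegative. If $Y$ is not a
point, there is a basis $B'\ne B$, and the term $A=B'$ is positive.

The orbit closure of a general point of $Y$ is a normal toric variety
\cite{White}, so it has rational singularities. Its matroid is again $M$,
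and its Hilbert polynomial is the Ehrhart polynomial of the base polytope.
Applying \eqref{eq:linear} to it proves the last assertion.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Example~\ref{ex:running}, $\Pi_n^\star$ is a positroid variety.
It is the variety $Y_n$ of Proposition~\ref{prop:growth} for $r=2$,
$a=36$, and no further blocks, so $g=1$.
Example~\ref{ex:centre} shows that $\rho_2>49/48$ and that $|f|\le1$ on
the boundary of the square. Hence $\mathcal M\subseteq(0,1)^2$.
For large even $n$, the quadratic coefficient therefore has sign
$(-1)^3=-1$, and the $n$th root of its absolute value tends to $\rho_2$.
This proves (i).

In (ii), the condition $c_1\ge0$ is necessary by
Theorem~\ref{thm:linear}. Conversely, suppose that $c_1\ge0$, and write
\[
 1+c_1t+c_2t^2+\cdots=\exp(\gamma_1t+\gamma_2t^2+\cdots),
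 \qquad\gamma_1=c_1.
\]
Fix $m\ge2$ and work in the finite-dimensional algebra
$\R[t]/(t^{m+1})$. For each $1\le r\le m$, we construct positroid
varieties $X_{r,s}$, defined for all large real $s$, such that
\begin{equation}\label{eq:target}
 H(X_{r,s},t/s)\longrightarrow\exp(\gamma_rt^r)\qquad(s\to\infty).
\end{equation}
If $\gamma_r=0$, take a point. If $r=1$ and $\gamma_1>0$, take the product
of $\lfloor\gamma_1s\rfloor$ copies of $\Gr(1,2)$, each of which has
Hilbert polynomial $1+t$.

Suppose that $r\ge2$ and $\gamma_r\ne0$. Take $Y_n$ and $\beta$ from
Proposition~\ref{prop:one-degree}, with $\eta$ the sign of $\gamma_r$.
Choose $\alpha\in(1,\beta)$ such that, for large even $n$,
\[
 \bigl|[t^j]H(Y_n,t)\bigr|\le\alpha^{jn}
 \qquad(1\le j\le m,\ j\ne r).
\]
Then choose $\tau>\beta$ so close to $\beta$ that
$(\tau/\beta)^r\alpha<\tau$. For large $s$, let $n$ be the even integer
with $\tau^n\le s<\tau^{n+2}$, and put
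\[
 v_s\coloneqq s^{-r}[t^r]H(Y_n,t),\qquad
 N_s\coloneqq\lfloor\gamma_r/v_s\rfloor.
\]
The number $v_s$ has the sign of $\gamma_r$, and
$|v_s|^{1/n}\to(\beta/\tau)^r<1$. It follows that
\[
 N_s\to\infty,\qquad N_sv_s\to\gamma_r,\qquad
 N_s^{1/n}\to(\tau/\beta)^r.
\]
For $1\le j\le m$ with $j\ne r$, the choice of $\tau$ gives
\[
 N_s\,s^{-j}\bigl|[t^j]H(Y_n,t)\bigr|
 \le N_s(\alpha/\tau)^n\longrightarrow0.
\]
Thus $N_s\bigl(H(Y_n,t/s)-1\bigr)\to\gamma_rt^r$, and consequently
$H(Y_n,t/s)^{N_s}\to\exp(\gamma_rt^r)$. By Lemma~\ref{lem:products}(ii),
the product $X_{r,s}$ of $N_s$ copies of $Y_n$ satisfies
\eqref{eq:target}.

By the same lemma, $\Pi_s=X_{1,s}\times\cdots\times X_{m,s}$ is a
positroid variety, and
\[
 [t^j]H(\Pi_s,t/s)\longrightarrow c_j\qquad(1\le j\le m).
\]
For each $m$, choose $s$ so large that these $m$ coefficients are within
$1/m$ of their limits. As $m\to\infty$, the resulting polynomials converge
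coefficientwise to $1+c_1t+c_2t^2+\cdots$.
\end{proof}

\end{document}
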